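# The Deligne–Simpson problem for symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the additive Deligne–Simpson problem for $\mathfrak{sp}_n(\mathbb C)$, for any number of arbitrary adjoint orbits. Symplectic orbits contain an irreducible tuple with sum zero if and only if the corresponding $GL_n$-orbits do. We also determine when there is a solution lying in no proper parabolic subalgebra. We prove the same comparison for the multiplicative problem for classes without eigenvalue $-1$, apart from one boundary case, in which we show that it can fail.

## 1. Introduction

### Background

The Deligne–Simpson problem asks which tuples of conjugacy classes contain matrices with $g_1\cdots g_k=1$, or additively with $A_1+\dots+A_k=0$, that have no common invariant subspace. Such solutions are called *irreducible*.

For $GL_n$ the problem is solved. After work of Simpson, Katz and Kostov (see [Ko]), Crawley-Boevey [CB] settled the additive case using star-shaped quivers. The multiplicative case was settled by Crawley-Boevey–Shaw [CBS], Crawley-Boevey–Hubery [CBH] and Shu [Sh].

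For other reductive groups the problem is posed in [He, §6]. There are results for generic regular semisimple classes [KNWG], and an irregular two-point variant has been solved [JY, KW]. I know of no earlier solution for arbitrary orbits in any infinite family of simple Lie algebras outside type A.

Our starting point is the classification of isotropic triples by Herrmann, Lorand and Weinstein. They found that an indecomposable representation of the poset $\mathbf 2+\mathbf 2+\mathbf 2$, governed by the tame star $\tilde E_6$, is symplectic as soon as it is self-dual and even-dimensional [HLW, Cor. 2.1]. An orbit in $\mathfrak{sp}_n$ that is semisimple with eigenvalues $a,0,-a$ is a twisted cotangent bundle of an isotropic Grassmannian. So the symplectic Deligne–Simpson problem is the cotangent version of their problem, for arbitrary and usually wild stars. In this generality self-dual objects of even dimension can be orthogonal. We show that their principle nevertheless survives as an existence theorem.

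### Notation

Fix an even $n\ge2$ and adjoint orbits $\mathfrak c_1,\dots,\mathfrak c_k\subset\mathfrak{sp}_n$. Adding zero orbits, we assume $k\geq3$. Recall that orbits in $\mathfrak{sp}_n$ and classes in $Sp_n$ are determined by their Jordan forms.

Choose finite sets $\Xi_i=-\Xi_i\subset\mathbb C$ containing $0$ and the eigenvalues of $\mathfrak c_i$. Choose an odd integer $\ell>n$. Take the lattice with orthogonal basis $H$ and $e_{i\xi j}$, for $\xi\in\Xi_i$ and $1\le j\le\ell$, where $H^2=k-2$ and $e_{i\xi j}^2=-1$. Put
$$\Lambda=\Big\{x=rH-\sum m_{i\xi j}e_{i\xi j}\ :\ \sum_{\xi,j}m_{i\xi j}=r\text{ for each }i\Big\}.$$
We call $r$ the *rank* of $x$.

For each $i$, list the $e_{i\xi j}$ lexicographically as $e_{i,1},e_{i,2},\dots$. The vectors $H-\sum_ie_{i,1}$ and $e_{i,a}-e_{i,a+1}$ are the simple roots of a star-shaped Kac–Moody root system. Its root lattice is $\Lambda$ and its Cartan form is $-x\cdot y$.

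Consider a tuple of $r\times r$ matrices $A_i$ with eigenvalues in $\Xi_i$ and Jordan blocks of size at most $\ell$. Its *type* is the element of $\Lambda$ in which $m_{i\xi j}$ counts the Jordan blocks of $A_i$ with eigenvalue $\xi$ and size at least $j$. A type is *symplectic* if it is the type of a tuple in some $\mathfrak{sp}_r$. Let $d$ be the type of $(\mathfrak c_i)$.

Let $R^+$ be the set of positive roots with $\sum m_{i\xi j}\xi=0$, and put $p(x)=1+x^2/2$. Let $\Sigma$ be the set of $x\in R^+$ such that $p(x)>\sum p(x_a)$ whenever $x=\sum x_a$ is a sum of at least two elements of $R^+$. Crawley-Boevey's theorem [CB, Thm. 1] says:

> A type $x$ is the type of an irreducible solution of $\sum A_i=0$ in $\mathfrak{gl}_r$ if and only if $x\in\Sigma$.

Let $\sigma$ be the involution of $\Lambda$ induced by $\xi\mapsto-\xi$. Put
$$\epsilon_{i\xi j}=e_{i\xi j}-e_{i\xi,j+1}\quad(j<\ell),\qquad b_0=H-\sum_ie_{i01}.$$
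Let $\mathcal B$ consist of $b_0$ and the $\epsilon_{i0j}$ with $j$ even. Set
$$B=\sum_{b\in\mathcal B}b,\qquad D(x)=\tfrac12(x^2+x\cdot B).$$
The definitions and the usual centralizer formulas give
$$\kappa:=d\cdot B=\sum_i\operatorname{rank}A_i-2n+\#\{\text{nilpotent Jordan blocks of even size in the }A_i\},$$
$$D(d)=\sum_i\dim\mathfrak c_i-2\dim Sp_n .$$

### Results

**Theorem A.** *The following are equivalent.*

1. *There is an irreducible solution of $\sum A_i=0$ with $A_i\in\mathfrak c_i$.*
2. *There is an irreducible solution with each $A_i$ in the $GL_n$-orbit of $\mathfrak c_i$.*
3. *$d\in\Sigma$.*

In the formulation for reductive groups, one asks instead for a solution lying in no proper parabolic subalgebra. For a symplectic type $x\in\Sigma$, let $\nu(x)$ be the number of conjugacy classes of irreducible symplectic solutions of type $x$.

**Theorem B.** *If $D(x)>0$, then $\nu(x)=\infty$. Otherwise $D(x)=0$, and*
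$$\nu(x)=\begin{cases}1&\text{if }x^2=-2,\text{ or if }x=\gamma+\sigma\gamma\text{ for some }\gamma\in R^+,\\2&\text{otherwise.}\end{cases}$$
*There is a solution with $A_i\in\mathfrak c_i$ lying in no proper parabolic subalgebra of $\mathfrak{sp}_n$ if and only if $d$ is a sum of symplectic types $x\in\Sigma$, each used at most $\nu(x)$ times.*

**Theorem C.** *The closures of the $\mathfrak c_i$ contain matrices with sum zero if and only if the closures of their $GL_n$-orbits do.*

Now let $\mathcal K_1,\dots,\mathcal K_k\subset Sp_n$ be conjugacy classes without eigenvalue $-1$. We can write $\mathcal K_i=\exp(2\pi\sqrt{-1}\,\mathfrak c_i)$, where no two elements of $\Xi_i$ differ by a nonzero integer. Define $R_q^+$ and $\Sigma_q$ like $R^+$ and $\Sigma$, using the condition $\sum m_{i\xi j}\xi\in\mathbb Z$. By [CBS, CBH, Sh], a type admits an irreducible solution of $g_1\cdots g_k=1$ in $GL_r$ if and only if it lies in $\Sigma_q$.

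**Theorem D.** *Assume that $\kappa\neq0$, or that the eigenvalues of the $\mathcal K_i$ generate a torsion-free group. Then $g_1\cdots g_k=1$ has an irreducible solution with $g_i\in\mathcal K_i$ if and only if it has one in the corresponding $GL_n$-classes, that is, if and only if $d\in\Sigma_q$. If both assumptions fail, the conclusion can fail.*

Theorem D covers, for example, all unipotent classes and all classes without eigenvalues $\pm1$. We do not treat the eigenvalue $-1$.

The orthogonal analogue of Theorem A is false. Three regular nilpotent orbits admit an irreducible solution in $\mathfrak{gl}_3$. But three nilpotent elements of $\mathfrak{so}_3\cong\mathfrak{sl}_2$ with sum zero are proportional.

### Method and credit

We identify solutions with sheaves on a blown-up ruled surface. We then classify the general spectral curve that is invariant under an anti-symplectic involution, and construct a suitable line bundle on it.

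Spectral surfaces of this kind appear in [Ra, DDP]. Spectral curves were applied to the $GL_n$ problem in [We, LL]. The use of 2-connected divisors is modelled on Saint-Donat [SD], and one step adapts an argument of Mumford [Mu]. Belkale and Kumar [BK] proved a comparison theorem of similar shape for the eigenvalue problem of compact groups.

## 2. Two numerical lemmas

Everything in this section also holds with $R_q^+,\Sigma_q$ in place of $R^+,\Sigma$.

**Lemma 1.** *Let $d\in\Sigma$ and $d=x+y$, where $x$ and $y$ are nonempty sums of elements of $R^+$. Then $x\cdot y\ge2$.*

*Proof.* Write $x=\sum\gamma_a$ with as few $\gamma_a\in R^+$ as possible. The sum of two positive roots with positive product is a root [Ka, Prop. 5.1, Ex. 5.16]. Hence $\gamma_a\cdot\gamma_{a'}\le0$ for $a\ne a'$, and so $p(x)\le\sum p(\gamma_a)$. The same holds for $y$. Therefore $p(d)>p(x)+p(y)$, which says that $x\cdot y>1$. ∎

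Let $\mathcal P\subset R^+$ be a $\sigma$-stable set containing $\mathcal B$, in which distinct elements have nonnegative product. Call its elements *primes*. A prime has square $-2$ or nonnegative square. A *block* $x$, with *weight* $w(x)$, is one of the following:

- a $\sigma$-invariant prime $x$ with $x^2\ge0$, where $w(x)=D(x)$;
- a sum $x=\gamma+\sigma\gamma$ with $\gamma$ prime and $\gamma^2\ge0$, where $w(x)=\gamma^2+2$.

**Lemma 2.** *Let $d\in\Sigma$ and $d=x_1+\dots+x_s+Z$. Here the $x_j$ are blocks, and $Z$ is a sum of primes of square $-2$ in which each $b\in\mathcal B$ occurs an even number of times. Suppose that at least two primes occur in all, counted with multiplicity, and that $\sum w(x_j)\ge D(d)$.*

*Then $d\cdot b=0$ for all $b\in\mathcal B$, and one of the following holds.*

*(α) $d=x_1=\gamma+\sigma\gamma$ and $\gamma\cdot\sigma\gamma=2$.*

*(β) Every $x_j$ is a block $\gamma_j+\sigma\gamma_j$ with $\sigma\gamma_j=\gamma_j$, $\gamma_j^2=\gamma_j\cdot B=0$ and $\gamma_j\cdot d=2$. Moreover $d\cdot R=0$ for every prime $R$ in $Z$.*

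*Proof.* For a block $x=\gamma+\sigma\gamma$ we have
$$D(x)-w(x)=\gamma\cdot\sigma\gamma+\gamma\cdot B-2.$$
Both products on the right are nonnegative. Both are congruent modulo $2$ to $(k-2)r+\sum m_{i0j}$, where $r$ and the $m_{i\xi j}$ are the coordinates of $\gamma$. So $w(x)\le D(x)$ unless both products vanish. In that case call $x$ *special*.

The ambient lattice is Lorentzian, and $\gamma,\sigma\gamma$ have the same positive rank. So for a special block $\gamma^2=0$ and $\sigma\gamma=\gamma$. Then $w(x)=D(x)+2$, and by Lemma 1
$$x\cdot(d-x)=2\gamma\cdot(d-\gamma)\ge4.\tag{1}$$
If there are $a$ special blocks, the hypothesis gives
$$\sum_jx_j\cdot(d-x_j)+d\cdot Z+Z\cdot B=2D(d)-2\sum_jD(x_j)\le4a.\tag{2}$$

For a prime $R$ in $Z$, Lemma 1 gives $d\cdot R=-2+R\cdot(d-R)\ge0$.

If $b\in\mathcal B$ does not occur in $Z$, then $Z\cdot b\ge0$. If it does occur, it occurs at least twice, and $Z\cdot b\ge-\sum_jx_j\cdot b$. Special blocks are orthogonal to every $b$. Writing $\sum'$ for the sum over non-special blocks, we obtain
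$$Z\cdot B\ge-\tfrac12{\sum}'x_j\cdot Z\ge-\tfrac12{\sum}'x_j\cdot(d-x_j).$$
Together with (1) and (2), this gives
$$\tfrac12{\sum}'x_j\cdot(d-x_j)+d\cdot Z\le0.$$

By Lemma 1, a non-special block must therefore be all of $d$. Since two primes occur, it has the form $\gamma+\sigma\gamma$. Then $w(d)\ge D(d)$ and Lemma 1 force $\gamma\cdot\sigma\gamma=2$ and $\gamma\cdot B=0$. This is case (α).

If all blocks are special, then $Z\cdot b=d\cdot b\ge0$ for every $b$. Now (2) forces equality in (1), and also $d\cdot Z=Z\cdot B=0$. This is case (β). ∎

We also record an identity. If tuples $(A_i)$ and $(A_i')$ have types $x$ and $x'$ and the same characteristic polynomials, then
$$x-x'=\sum\big(\dim\ker(A_i'-\xi)^j-\dim\ker(A_i-\xi)^j\big)\,\epsilon_{i\xi j}.\tag{3}$$

## 3. Solutions as sheaves

Fix distinct points $t_1,\dots,t_k\in\mathbb C$ and put $L=\omega_{\mathbb P^1}(\sum t_i)$. Compactify the total space of $L$ to a ruled surface by adding a section $H_\infty$. Near $t_i$, let $y$ be the fibre coordinate given by the frame $dt/(t-t_i)$.

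For each $i$ and each $\xi\in\Xi_i$, blow up $\ell$ times. The first centre is $(t_i,\xi)$. Each later centre is the point where the newest exceptional curve meets the strict transform $f_i$ of the fibre. The $j$-th exceptional curve corresponds to the monomial valuation with $v(y-\xi)=1$ and $v(t-t_i)=j$. It has coordinate $(y-\xi)^j/(t-t_i)$.

Call the resulting surface $\rho:S\to\mathbb P^1$, and put
$$S^\circ=S\setminus(H_\infty\cup f_1\cup\dots\cup f_k).$$
The canonical 2-form $\Omega$ of the cotangent bundle has divisor $-2H_\infty-\sum f_i$ on $S$. So it trivializes $\omega_{S^\circ}$.

Identify $H$ with the total transform of the zero section, and the $e_{i\xi j}$ with the total transforms of the exceptional curves. Then $\Lambda$ is the orthogonal complement of $H_\infty,f_1,\dots,f_k$ in $\operatorname{Pic}S$.

All curves in $S^\circ$ are understood to be complete. The integral ones contracted by $\rho$, called *vertical*, are the $(-2)$-curves $\epsilon_{i\xi j}$.

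Call a coherent sheaf $F$ on $S$ *acyclic* if it is supported on a curve in $S^\circ$ and $H^0(F)=H^1(F)=0$. Such a sheaf is pure. Call it *stable* if in addition $\chi(F')<0$ for all subsheaves $0\ne F'\subsetneq F$. The duality $F\mapsto F^D=\mathcal Ext^1(F,\omega_S)$ preserves both properties.

Let $F$ be acyclic. By the Leray spectral sequence, $R^1\rho_*F=0$ and
$$E:=\rho_*F\cong V\otimes\mathcal O(-1),$$
where $\dim V$ is the rank of $c_1(F)$. Multiplication by the tautological section of $\rho^*L$ gives a map $\Phi:E\to E\otimes L$. Thus
$$\Phi=\sum_i A_i\frac{dt}{t-t_i},\qquad A_i\in\operatorname{End}V,\qquad\sum A_i=0.$$

**Proposition 3.** *Let $x\in\Lambda$ have positive rank. This construction is a bijection from isomorphism classes of stable acyclic sheaves with $c_1=x$ to conjugacy classes of irreducible solutions of type $x$.*

*Proof.* **Irreducibility.** Let $F$ be acyclic and let $V'\subset V$ be invariant. Let $F'$ be the image of $\rho^*(V'\otimes\mathcal O(-1))\to F$. Then $R^1\rho_*F'=0$, because $R^1\rho_*\mathcal O_S=0$.

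The subsheaf $\rho_*F'\subset E$ contains the subbundle $V'\otimes\mathcal O(-1)$ and has the same generic fibre. So the two are equal, and $\chi(F')=0$. If $F$ is stable, it follows that the tuple is irreducible and that $F$ is a quotient of $\rho^*E$.

**The type.** Let $F$ be stable. Fix $i,\xi,j$, write $e_l=e_{i\xi l}$, and put $e=e_1+\dots+e_j$.

We claim that $\rho_*F(-e)$ is torsion-free. A nonzero torsion section gives a map $\mathcal O(e)\to F$ with vertical image. Its composite with $\mathcal O\to\mathcal O(e)$ vanishes, since $H^0(F)=0$. So the image is $\mathcal O_W(e)$ for a nonzero effective divisor $W\le e$ contained in $S^\circ$. Write $W=\sum z_le_l$, where $\sum z_l=0$. Then
$$\chi(\mathcal O_W(e))=\tfrac12\sum_lz_l^2-\sum_{l\le j}z_l=\tfrac12\sum_{l\le j}(z_l^2-z_l)+\tfrac12\sum_{l>j}(z_l^2+z_l)\ge0.$$
This contradicts stability and proves the claim.

Apply the claim to $F^D$. By Serre duality, $H^1(F(e)\otimes\rho^*\mathcal O(m))=0$ for $m\gg0$. Hence $R^1\rho_*F(e)=0$.

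Over a neighbourhood of $t_i$ and away from $H_\infty$, the functions $t-t_i$ and $(y-\xi)^j$ generate $\mathcal O(-e)$. Their Koszul complex gives an exact sequence
$$0\to F(e)\to F^{\oplus2}\to F(-e)\to0 .$$
It follows that $R^1\rho_*F(-e)=0$ and that $E^{\oplus2}\to\rho_*F(-e)$ is surjective near $t_i$. By the claim, $\rho_*F(-e)\to E$ is injective. Therefore
$$\dim\operatorname{coker}(A_i-\xi)^j=\chi(F)-\chi(F(-e))=x\cdot e=\sum_{l\le j}m_{i\xi l}.$$
So the tuple has type $x$.

**Injectivity.** Suppose that stable sheaves $F_1,F_2$ give the same tuple. By the first step, the diagonal of $V\oplus V$ generates a subsheaf $F'\subset F_1\oplus F_2$ with $\chi(F')=0$, and $F'$ surjects onto both factors. The kernel of either projection is a vertical subsheaf of the other factor with $\chi=0$, so it is zero. Hence $F_1\cong F_2$.

**Surjectivity.** An irreducible solution defines a pure sheaf $G$ on the ruled surface: take $E$ with the tautological section acting by $\Phi$. We lift $G$ through the blow-ups using the minimal lift of [Ra].

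At a centre, choose a minimal presentation of $G$ by a square matrix, say of size $m$. Pull the matrix back and divide it by the equation of the exceptional curve. Its cokernel $G'$ is the quotient of the pullback of $G$ by $\mathcal O_{\mathbb P^1}(-1)^{m}$. So the derived pushforward of $G'$ is $G$. On restriction to the fibre $f_i$, this operation shortens every Jordan block at the centre by one.

After all the blow-ups we obtain an acyclic sheaf, supported in $S^\circ$, that gives our tuple. It has a filtration with stable acyclic quotients. Since $\rho_*$ is exact on acyclic sheaves and the tuple is irreducible, one of these quotients gives the tuple. ∎

**Corollary 4.** *The class of any integral curve in $S^\circ$ lies in $\Sigma$. Every element of $R^+$ is the class of an effective divisor in $S^\circ$.*

*Proof.* Vertical integral curves are simple roots. On any other integral curve, a general line bundle with $\chi=0$ is stable and acyclic. So Proposition 3 and Crawley-Boevey's theorem give the first statement.

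Every element of $R^+$ is a sum of elements of $\Sigma$. Those of rank zero are the $\epsilon_{i\xi j}$. Let $x\in\Sigma$ have positive rank. Its coordinates $m_{i\xi j}$ are nonnegative, as for any root of positive rank. They are nonincreasing in $j$: if $x\cdot\epsilon_{i\xi j}<0$, reflection in $\epsilon_{i\xi j}$ gives a decomposition violating the definition of $\Sigma$. So $x$ is a type. By Crawley-Boevey's theorem and Proposition 3, it is the class of the Fitting support of an acyclic sheaf. ∎

## 4. Invariant curves

The map $y\mapsto-y$ lifts to an involution $\sigma$ of $S$. It induces our involution of $\Lambda$, and $\sigma^*\Omega=-\Omega$. So $\sigma$ has no isolated fixed points on $S^\circ$.

The coordinates in §3 show that the fixed locus in $S^\circ$ is the disjoint union of the curves $b\in\mathcal B$. These curves are complete because $\ell$ is odd. Thus
$$\pi:S^\circ\to Y=S^\circ/\sigma$$
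is a double cover of a smooth surface, and $\pi^*K_Y=-B$.

For an effective divisor $C=\pi^*\bar C$ of class $x$, put $\bar N=\mathcal O_{\bar C}(\bar C)$. Riemann–Roch and adjunction give
$$\chi(\bar N)=\tfrac12(\bar C^2-K_Y\cdot\bar C)=\tfrac12D(x),\qquad\pi^*\bar N\cong\omega_C.\tag{4}$$
The isomorphism uses $\Omega$. It therefore takes pullbacks of sections of $\bar N$ to **anti-invariant** differentials.

Let $\mathbb A$ be the set of effective divisors of class $d$ in $S^\circ$. A member of $|d|$ that does not contain $H_\infty$ is disjoint from $H_\infty$, and hence from all the $f_i$. So $\mathbb A$ is an affine space of monic polynomials $P(y)$ of degree $n$, cut out by vanishing conditions at the centres. Its fixed locus $\mathbb A^\sigma$ consists of the even polynomials.

**Lemma 5.** *If $\mathbb A\ne\emptyset$, then $\mathbb A^\sigma\neq\emptyset$. Every member of $\mathbb A^\sigma$ is the pullback of a divisor on $Y$, and $\dim\mathbb A^\sigma\ge D(d)/2$.*

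*Proof.* Since $n$ is even, we can average $P(y)$ and $P(-y)$. This proves the first assertion.

For the second, we must show that the divisor of an even polynomial $P$ has even multiplicity along each $b\in\mathcal B$. This is clear for $b_0$. Along $\epsilon_{i0j}$ the multiplicity is
$$v(P)-\dim\ker A_i^j,$$
where $A_i\in\mathfrak c_i$, $v(y)=1$ and $v(t-t_i)=j$. For even $j$ the first term is even. So is the second, because $\langle A_i^j\,\cdot,\cdot\rangle$ is an alternating form.

Finally, the Hilbert scheme of $Y$ has dimension at least $\chi(\bar N)$ at $\bar C$. Pulling back these deformations and using (4) gives the bound. ∎

For the rest of this section assume $d\in\Sigma$. By Corollary 4 and Lemma 1, $\mathbb A$ is nonempty and its members are numerically 2-connected.

**Lemma 6.** *Suppose that $\mathbb A^\sigma=\{C\}$ and that $d\cdot\Gamma=0$ for every component $\Gamma$ of $C$. Then $\sigma$ acts freely on $C$. The curve $C$ is either smooth of genus one, or a reduced cycle of an even number of smooth rational curves on which $\sigma$ acts by a half-turn.*

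*Proof.* We have $\chi(\mathcal O_C)=0$, so $h^0(\omega_C)\ge1$. Since $H^1(\mathcal O_S)=0$, this gives $h^0(\mathcal O_S(C))\ge2$. Hence $\dim\mathbb A\geq1$. So, besides the even polynomial $P$ defining $C$, some nonzero odd polynomial $P'$ defines a section of $\mathcal O_S(C)$.

The restriction $P'|_C$ is a nonzero section of a line bundle of degree zero on every component of a 1-connected curve. It vanishes nowhere, by Ramanujam's lemma [BHPV, II.12]. Thus $P/P'$ is an anti-invariant equation for $C$ near $C$.

At a fixed point, $C=\pi^*\bar C$ would also have an invariant equation. The ratio of the two equations would be an anti-invariant unit at a fixed point, which is impossible. So the action is free.

By Kodaira's classification [BHPV, V.7], $C$ has the form of a non-multiple fibre of an elliptic fibration. Types $I_1$, $II$, $III$ and $IV$ have a unique singular point, which $\sigma$ would fix. An involution of a tree of rational curves also has a fixed point. This leaves smooth curves and cycles. On a cycle, $\sigma$ preserves no component and no node, so it is a half-turn. ∎

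**Proposition 7.** *A very general member $C$ of $\mathbb A^\sigma$ is one of the following.*

*(I) An integral curve.*

*(II) A cycle as in Lemma 6. Here $d^2=0$ and $\mathbb A^\sigma=\{C\}$.*

*(III) A cycle $\gamma+R+\sigma\gamma+\sigma R$ on which $\sigma$ acts freely. Here $d^2=4$, the curve $\gamma$ is integral of arithmetic genus one, $R\cong\mathbb P^1$, and consecutive components meet transversally in one point.*

*Proof.* The pullback of an integral curve on $Y$ is of one of two kinds.

- It may be an integral invariant curve $x$ not in $\mathcal B$. By (4), $H^1(\bar N)$ is the anti-invariant part of $H^1(\omega_x)=\mathbb C$, which is zero. So $h^0(\bar N)=D(x)/2$, and such curves move in at most $D(x)/2$ dimensions. If $x^2=-2$, then $h^0(\bar N)=0$, and hence $x\cdot B=2$.
- It may be $\gamma+\sigma\gamma$ with $\gamma$ integral. This includes $2b$ for $b\in\mathcal B$. Such divisors move in at most $h^0(\omega_\gamma)=(\gamma^2+2)/2$ dimensions.

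Take the primes of §2 to be the classes of integral curves in $S^\circ$. Decomposing $\bar C$ into integral curves gives $d=\sum x_j+Z$ as in Lemma 2. There are only countably many families of such decompositions. So for very general $C$,
$$D(d)\le2\dim\mathbb A^\sigma\le\sum w(x_j).\tag{5}$$
Suppose that $C$ is not integral. Then Lemma 2 applies.

An integral curve $\gamma\subset S^\circ$ with $\gamma^2\ge0$ moves in a base-point-free linear system. Indeed, $\mathcal O_\gamma(\gamma)=\omega_\gamma$ is globally generated and $H^1(\mathcal O_S)=0$.

*Case (α).* The divisors $\gamma'+\sigma\gamma'$, for general $\gamma'\in|\gamma|$, lie in $\mathbb A^\sigma$. So $\mathbb A^\sigma$ has no base points, and its general member is smooth by Bertini's theorem. But $C=\gamma+\sigma\gamma$ is singular. This case does not occur.

*Case (β) with $s=0$.* By (5), $\mathbb A^\sigma$ is a point. Lemma 6 gives (II).

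*Case (β) with $s\ge1$.* Each $\gamma_j$ has arithmetic genus one and moves in a base-point-free pencil. We cannot have $\gamma_1\cdot\gamma_j=1$, since $|\gamma_j|$ would then map $\gamma_1$ isomorphically onto $\mathbb P^1$. As $\gamma_1\cdot d=2$, we get $\gamma_1\cdot\gamma_j=0$. So each of these curves lies in a member of the other's pencil, and they all have the same class $\delta$. Thus
$$d=2s\delta+Z,\qquad\delta\cdot Z=2.$$
Since $d\cdot b=0$, every $b\in\mathcal B$ meeting $C$ is a component of $C$, of multiplicity at least two.

Let $R$ be a component of $Z$ with $\delta\cdot R>0$. It is not in $\mathcal B$. If it has multiplicity two, it is the only such component, so it is invariant and $R\cdot B=2$. Then
$$d\cdot R\ge2s-4+2R\cdot B>0,$$
contrary to (β). So $R$ has multiplicity one, and
$$0=d\cdot R=2s\,\delta\cdot R-2+(Z-R)\cdot R.$$
Hence $s=1$, $\delta\cdot R=1$ and $(Z-R)\cdot R=0$.

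There are therefore exactly two such components, $R$ and $R'$. The remainder $Z'=Z-R-R'$ satisfies $Z'\cdot(d-Z')=0$, so it vanishes by Lemma 1. No $b\in\mathcal B$ is a component of $C$, so none meets $C$. Thus the action is free and $R'=\sigma R$. This is (III). ∎

## 5. The additive problem

**Lemma 8.** *Let $C\subset S^\circ$ be a reduced invariant curve of positive rank. Let $F=\mathcal O_C(G)$ be a stable acyclic line bundle on $C$, with tuple $(A_i)$.*

1. *Suppose that $G+\sigma G=\operatorname{div}\theta$, where $\theta$ is a rational section of $\omega_C$ with $\sigma^*\theta=\pm\theta$. Then the $A_i$ are skew for a nondegenerate form on $V$. The form is symmetric for the sign $+$ and alternating for the sign $-$.*
2. *If the $A_i$ are skew for some nondegenerate form, then $F\otimes\sigma^*F\cong\omega_C$.*

*Proof.* (1) Use the trace map $\operatorname{Tr}:\rho_*\omega_C\to\omega_{\mathbb P^1}$ to define
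$$\langle u,v\rangle=\operatorname{Tr}(u\cdot\sigma^*v\cdot\theta).$$
This pairs $V\otimes\mathcal O(-1)$ with itself into $\mathcal O(-2)$, so it is a constant form on $V$. It is nondegenerate because the trace form is nondegenerate over the generic point of $\mathbb P^1$. Its symmetry follows from the $\sigma$-invariance of the trace. Since $\sigma^*y=-y$, the field $\Phi$ is skew, and so are its residues.

(2) The sheaf $\omega_C\otimes\sigma^*F^{-1}\cong\sigma^*F^D$ is stable and acyclic. The same trace pairing identifies its tuple with $(-A_i^T)$. Apply Proposition 3. ∎

### Proof of Theorem A

The implication (1)⇒(2) is trivial, and (2)⇔(3) is Crawley-Boevey's theorem. Assume $d\in\Sigma$, and take $C=\pi^*\bar C$ as in Proposition 7. By Proposition 3 and Lemma 8, it suffices to find a stable acyclic $\mathcal O_C(G)$ with
$$G+\sigma G=\operatorname{div}\theta,\qquad\sigma^*\theta=-\theta.\tag{6}$$

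*Case (I).* Choose a rational section of $\bar N$ that generates $\bar N$ at the images of the singular points and fixed points of $C$. By (4), it pulls back to an anti-invariant differential $\theta$. The divisor of $\theta$ is invariant and is supported at smooth non-fixed points. So it has the form $G+\sigma G$. Any such $\mathcal O_C(G)$ has $\chi=0$, and its nonzero proper subsheaves have $\chi<0$.

Choose $G$ so that $h=h^0(G)$ is minimal, and suppose that $h>0$. For general $z\in C$ we have $h^0(G-z)=h-1$. By Serre duality,
$$h^1(G+\sigma z)=h^0(\sigma G-\sigma z)=h-1.$$
Hence $h^0(G+\sigma z)=h$, so $H^0(G+\sigma z)=H^0(G)$. It follows that $h^0(G+\sigma z-z)=h-1$. But $G+\sigma z-z$ also satisfies (6), which contradicts minimality. So $h=0$.

*Cases (II) and (III).* The degree of $\bar N$ on each component of $\bar C$ is $0$ or $2$. The group of line bundles of multidegree zero is divisible, so $\bar N$ has a square root $\bar F=\mathcal O(\bar G)$. Put $G=\pi^*\bar G$ and $F=\mathcal O_C(G)$. Then (6) holds, and $F^2\cong\omega_C$.

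For a nonempty proper subcurve $W$, the largest subsheaf of $F$ supported on $W$ has Euler characteristic
$$\tfrac12d\cdot W-\tfrac12W^2-W\cdot(C-W)=-\tfrac12W\cdot(C-W)<0.$$
So it remains to prove that $h^0(F)=0$.

First, $h^0(F)$ is even. The isomorphism $F\cong\omega_C\otimes F^{-1}$ reverses the sign of the $\sigma$-action. So the anti-invariant part of $H^0(F)$ is dual to $H^1(\bar F)$, while the invariant part is $H^0(\bar F)$. These have equal dimension, because $C\to\bar C$ is étale and hence $\chi(\bar F)=\chi(F)/2=0$.

Second, $h^0(F)\le1$. In case (II) this holds because $F$ has multidegree zero. In case (III), $F$ has degree $1$ on $\gamma$ and $\sigma\gamma$, and degree $0$ on $R$ and $\sigma R$. A section vanishing on $\gamma$ vanishes on $R$ and $\sigma R$. It then has two zeros on $\sigma\gamma$, so it vanishes identically. Thus $h^0(F)\le h^0(F|_\gamma)=1$.

Hence $h^0(F)=0$. ∎

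### Proof of Theorem B

To compute $\nu$ we may take $x=d$. Irreducible symplectic solutions modulo conjugation form a smooth variety of dimension $D(d)$. This variety is nonempty by Theorem A. So only the case $D(d)=0$ needs discussion.

By Schur's lemma, an irreducible tuple is skew for at most one form up to scalar. In particular, $GL_n$-conjugacy and $Sp_n$-conjugacy agree on irreducible symplectic solutions.

Suppose $d^2=-2$. Then $d$ has no decomposition in $R^+$, so $\mathbb A$ consists of one smooth rational curve. Its only acyclic line bundle is $\mathcal O(-1)$. Hence $\nu(d)=1$.

Otherwise $d^2\ge0$. Also $d\cdot b\ge0$ for all $b\in\mathcal B$. This is clear if $b$ is not a component of a given divisor in $\mathbb A$, and follows from Lemma 1 if it is. So $D(d)=0$ forces $d^2=0$. By Proposition 7 and (5), we have $\mathbb A^\sigma=\{C\}$ with $C$ as in Lemma 6.

If $C$ is a cycle, half of it has class $\gamma\in R^+$, and $d=\gamma+\sigma\gamma$. Conversely, such a decomposition of $d$ gives a non-integral member of $\mathbb A^\sigma$, by Corollary 4. So we must show that $\nu(d)=1$ if $C$ is a cycle, and $\nu(d)=2$ if $C$ is smooth.

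Let $F$ correspond to an irreducible symplectic solution. The polynomial $\det(y-\Phi)$ is even, so the Fitting support of $F$ is $C$. Thus $F$ is torsion-free of rank one on $C$.

In fact $F$ is a line bundle of multidegree zero. This is clear if $C$ is smooth. On a cycle, consider a component $R$. By stability, the largest subsheaf supported on $R$ has $\chi\le-1$, and the largest pure quotient supported on $R$ has $\chi\ge1$. The difference is the number of nodes of $C$ on $R$ at which $F$ is locally free. So $F$ is locally free at both nodes and has degree zero on $R$.

A translation or a half-turn acts trivially on $\operatorname{Pic}^0C$, and $\omega_C\cong\mathcal O_C$. By Lemma 8(2) and acyclicity, $F$ has order exactly two. On a cycle, $\operatorname{Pic}^0C=\mathbb C^*$ has only one such element. So $\nu(d)=1$.

If $C$ is smooth, choose an origin $o$. Then $\sigma$ is translation by a point $\tau$ of order two. The three candidates are $G=z-o$ with $z$ of order two, and all are stable and acyclic. Write $G+\sigma G=\operatorname{div}h$, so that $\sigma^*h=\pm h$. The sign is $+$ exactly when $\pi_*G$ is principal, that is, when $z=\tau$. The regular differential on $C$ is $\sigma$-invariant. So by Lemma 8(1), one candidate is orthogonal and two are symplectic. Hence $\nu(d)=2$.

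Finally, a solution lies in no proper parabolic subalgebra exactly when it has no nonzero invariant isotropic subspace. This holds exactly when it is an orthogonal sum of pairwise non-isomorphic irreducible symplectic solutions. Types add under direct sums, which proves the last assertion. ∎

### Proof of Theorem C

One direction is trivial. Suppose that the closures of the $GL_n$-orbits contain a solution. Apply Proposition 3 to its composition factors, and (3) to its semisimplification. This shows that $\mathbb A\ne\emptyset$.

By Lemma 5 there is a divisor $\pi^*\bar C$ of class $d$. Decompose it into pullbacks of integral curves, and discard the vertical ones.

- An integral pullback yields a symplectic solution of its class, by the construction in case (I).
- A pullback $\gamma+\sigma\gamma$ yields the symplectic solution $U\oplus U^*$, where $U$ is a solution of type $\gamma$.

The orthogonal sum of these solutions has type $d$ minus a nonnegative combination of the $\epsilon_{i\xi j}$. Orbit closures in $\mathfrak{sp}_n$ are described by the same rank inequalities as in $\mathfrak{gl}_n$ (Gerstenhaber–Hesselink; see [CM, §6.2]). So by (3), the matrices of this solution lie in the closures of the $\mathfrak c_i$. ∎

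## 6. The multiplicative problem

A conjugacy class in $GL(V)$ carries the 2-form
$$([X,g],[X',g])\longmapsto\tfrac12\operatorname{tr}(X'gXg^{-1}-XgX'g^{-1}).$$
For a holomorphic family $g$ within one class, write $\varphi(g)$ for the pullback of this form.

**Lemma 9.** *If $g$ is block triangular and each diagonal block $g_a$ stays in one class, then $\varphi(g)=\sum_a\varphi(g_a)$.*

*Proof.* We use induction on $\dim V$, and we may shrink the parameter space. Rescale $g$ so that $1$ is an eigenvalue. Factor $g-1=uv$ through $W=\operatorname{im}(g-1)$, and give $W$ the induced flag. Locally we may regard $W$ and its flag as constant. Then $u$ and $v$ are block triangular.

There are finitely many $GL(V)\times GL(W)$-orbits of pairs $(u,v)$ with given eigenvalues of $uv$. So we may assume that $(u,v)$ stays in one orbit, and likewise for each pair of diagonal blocks. Along any such orbit,
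$$\varphi(1+uv)-\varphi(1+vu)=\tfrac12\operatorname{tr}\big((1+uv)^{-1}du\wedge dv\big)-\tfrac12\operatorname{tr}\big((1+vu)^{-1}dv\wedge du\big).$$
The right side is Van den Bergh's form [VdB]. To check the identity, evaluate both sides on tangent vectors $(Xu-uX',\,X'v-vX)$ and use $(1+uv)^{-1}u=u(1+vu)^{-1}$.

The right side is additive over diagonal blocks. So is $\varphi(1+vu)$, by induction. The lemma follows. ∎

We use the following standard facts ([AMM]; see [Bo] for complex groups). Solutions of $g_1\cdots g_k=1$ in fixed classes carry a 2-form $\varpi$. It is a universal linear combination of the $\varphi(g_i)$ and the forms $\operatorname{tr}(h_i^{-1}dh_i\wedge dg_i\,g_i^{-1})$, where $h_i=g_1\cdots g_{i-1}$. It is unchanged when a family of solutions is conjugated by a holomorphic family of matrices. For both $GL_n$ and $Sp_n$, it induces a symplectic form on the local moduli space at any solution with scalar centralizer.

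### Proof of Theorem D

Necessity follows from the $GL_n$ theorem. Assume $d\in\Sigma_q$. Since $d\in R^+\subset R_q^+$, we have $d\in\Sigma$. So Theorem A gives an irreducible solution $A_i\in\mathfrak c_i$.

Consider the Fuchsian connection $\mathrm d-\Phi$ on the trivial bundle. No two eigenvalues of a residue differ by a nonzero integer. So its monodromy is a solution with $g_i\in\mathcal K_i$. For the same reason, every endomorphism of the monodromy extends holomorphically over the $t_i$. It is then constant and commutes with the $A_i$. Hence the monodromy has scalar centralizer.

**The torsion-free case.** Let $\Gamma$ be the group generated by the eigenvalues. It is free abelian. So we may choose the logarithms defining the $\mathfrak c_i$ through a homomorphism $\lambda:\Gamma\to\mathbb C$ with $\exp(2\pi\sqrt{-1}\,\lambda)=\mathrm{id}$.

A monodromy-invariant subspace defines a subbundle preserved by the connection. By the residue formula, its degree lies in $\lambda(\Gamma)\cap\mathbb Z=0$. A subbundle of degree zero in a trivial bundle is constant, so this one is invariant under the $A_i$. Thus the monodromy is irreducible.

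**The case $\kappa\ne0$.** Near our solution, the symplectic moduli space is smooth of dimension $D(d)$. Suppose that all nearby solutions are reducible.

The semisimplification of a symplectic representation is an orthogonal sum of irreducible symplectic representations and pairs $U\oplus U^*$ with $U$ irreducible. Near a general point, we can choose composition series holomorphically. We can also assume that this pattern, and the types of all the factors, are constant.

By Lemma 9, $\varpi$ is pulled back from the product of the moduli spaces of the factors. Since $\varpi$ is nondegenerate, the map to that product is an immersion. An irreducible symplectic factor of type $x$ has $D(x)$ moduli. A pair $U\oplus U^*$ with $U$ of type $\gamma$ has $\gamma^2+2$ moduli. Factors whose type has square $-2$ have none.

We apply Lemma 2 for $\Sigma_q$. Take as primes the $\epsilon_{i\xi j}$ and the types of irreducible multiplicative solutions. Distinct primes have nonnegative product. This is clear if one of them is some $\epsilon_{i\xi j}$. For non-isomorphic irreducibles $U,U'$, of types $x,x'$ and ranks $r,r'$, we have
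$$x\cdot x'=(k-2)rr'-\sum_i\dim\operatorname{Hom}_{g_i}(U,U').$$
This is nonnegative by Scott's inequality [Sc] applied to $M=\operatorname{Hom}(U,U')$. That inequality states
$$\sum_i\operatorname{codim}M^{g_i}\ge2\dim M-\dim M^{\rm inv}-\dim(M^*)^{\rm inv}.$$

By (3), $d$ is the sum of the types of the composition factors and a nonnegative combination of the $\epsilon_{i\xi j}$. Each $b\in\mathcal B$ occurs an even number of times:

- $b_0$ is the type of the trivial representation, which has even multiplicity in a symplectic semisimplification;
- the coefficient of $\epsilon_{i0j}$ for even $j$ is even by (3), since $\dim\ker(g-1)^j$ is even for symplectic $g$.

The immersion gives $\sum w(x_j)\ge D(d)$. Lemma 2 now yields $\kappa=d\cdot B=0$, a contradiction.

**A counterexample when both assumptions fail.** In $Sp_4$, take the semisimple classes with eigenvalues
$$(2,\tfrac12,-2,-\tfrac12),\qquad(1,1,3,\tfrac13),\qquad(1,1,-3,-\tfrac13).$$
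Here $\kappa=0$ and $-1\in\Gamma$.

Apply the $GL_4$ criterion [CBH, Thm. 1.1], using the minimal polynomials to define the star. The dimension vector reflects to the null root of $\tilde E_6$, so it is a root with $p=1$. Counting powers of $2$ shows that every proper summand in $R_q^+$ has rank two. Roots of rank two on a three-armed star have $p=0$. So an irreducible solution exists in $GL_4$.

Now take any solution in $Sp_4$. In the five-dimensional orthogonal representation, $g_1,g_2,g_3$ have the eigenvalues $-1$, $3$ and $-\tfrac13$ respectively, each with multiplicity two. These three numbers have product $1$. Divide the matrices by them. The fixed spaces then have total codimension $9<10$.

By Scott's inequality and self-duality, there is a common eigenvector on which $g_2$ acts by $3^{\pm1}$. This vector is isotropic, so it corresponds to an invariant Lagrangian plane in $\mathbb C^4$. Thus every solution in $Sp_4$ is reducible. ∎
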